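\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\f}{\overline{f}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Mixing flows all of whose cartesian powers are loosely Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every closed connected manifold of dimension at least two, except the two-sphere, the projective plane and the Klein bottle, carries a smooth volume preserving mixing flow of zero entropy whose cartesian powers are all loosely Bernoulli. The three exceptions carry no ergodic area preserving flow. On $\T^d$, $d\ge3$, the examples can be taken real-analytic. On $\T^2$ we obtain real-analytic examples for the square and the cube, by proving that these powers are loosely Bernoulli for Kochergin flows with Baire generic frequency.
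\end{abstract}

\section{Introduction}

Kakutani equivalence \cite{Kak} compares ergodic transformations through the maps they induce on sets of positive measure. Its simplest class is that of the irrational rotations. The members of this class were called \emph{standard} by Katok \cite{K75} and zero-entropy \emph{loosely Bernoulli} (LB) by Feldman \cite{Fe}. In this paper LB always includes zero entropy. The class is stable under factors and inverse limits, but not under products. The usual proofs that a product is LB exploit near periodicity, which is hard to reconcile with mixing, especially for smooth systems.

Trujillo \cite{Tr} constructed $C^\infty$ mixing diffeomorphisms of $\T^3$ with LB cartesian square. In this work we extend his theorem to all cartesian powers, to the real-analytic category, and to every closed manifold that carries an ergodic volume preserving flow and has dimension at least two. Writing $T$ for the time one map of a flow, we prove the following.

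\begin{itemize}
\item Every closed connected manifold of dimension $d\ge2$, other than $S^2$, $\R P^2$ and the Klein bottle, carries a $C^\infty$ volume preserving mixing flow such that all finite and countable cartesian powers of $T$ are LB (Theorem \ref{thm:smooth}).
\item On $\T^d$, $d\geq3$, the flow can be taken real-analytic, with $T$ minimal and uniquely ergodic (Theorem \ref{thm:analytic}).
\item For Kochergin flows with Baire generic frequency, $T\times T$ and $T\times T\times T$ are LB. This gives real-analytic area preserving mixing examples on $\T^2$ (Theorem \ref{thm:koch}).
\end{itemize}

The list of manifolds is optimal for flows: on the three excluded surfaces every recurrent orbit is fixed or periodic, by the Poincar\'e--Bendixson theorem and \cite{Ma}. We do not know whether a real-analytic mixing surface flow can have \emph{all} its powers LB, since our argument for Kochergin flows stops at the cube. Nor do we treat diffeomorphisms of the three excluded surfaces.

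\subsection{Periodic approximations}

Katok's criterion for the square requires two towers of heights $h$ and $h+1$ that are periodic to high precision, and it excludes mixing \cite{K03}. Following Fayad \cite{F06}, Trujillo creates towers on small sets by flattening the roof function of Fayad's mixing special flows \cite{F02}.

We keep the idea of plateaus, but we approximate by flows whose orbits are all closed and whose period varies from one orbit to another. The variation of the period produces mixing by shearing, as in \cite{Ko,F02}. Our main observation is that it also makes the \emph{previous} approximation useful for matching. To match two orbits of a cartesian power it suffices to match their phases along the closed orbits, with a precision that depends only on the previous approximation. For this the period need only be roughly constant on each plateau. The plateaus can therefore have measure bounded from below, remain sheared, and be made of trigonometric polynomials.

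On general manifolds we combine this with the approximation by conjugation method of Anosov and Katok \cite{AK}, and with the device of making a system very flat along a singular set, as in \cite{K79}.

\subsection{Cartesian products}

The square of an LB system may fail to be LB, as shown by the horocycle flow \cite{R79} and by some rank one maps \cite{ORW}. Katok gave the first weak mixing example with LB square, and Gerber \cite{Ge} gave a mixing one. Gerber and Kunde \cite{GK} obtained smooth examples, which are not mixing, on manifolds with an effective $\T^2$-action. To our knowledge \cite{Tr} contains the only previous smooth mixing examples.

In the opposite direction, Kanigowski and de la Rue \cite{KdR} found two staircase transformations whose product is not LB. Kanigowski and Wei \cite{KW} proved that the product of two Kochergin flows with different exponents is not LB for almost all frequencies, and they expect the same of the square. Theorem \ref{thm:koch} shows that such a statement requires an arithmetic hypothesis.

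\subsection{Plan of the work}

Section \ref{sec:prel} introduces matchings and twist systems. Section \ref{sec:crit} reduces the matching of orbits to that of phases and deduces a criterion for cartesian powers. Section \ref{sec:con} contains the mixing estimates and the proofs of the three theorems. The Appendix contains the tools used to place the flows on a given manifold.

\section{Preliminaries}\label{sec:prel}

Products carry the maximum metric, and $T^{\times k}$ denotes the $k$-th cartesian power of $T$.

\subsection{Matchings}

Let $(x_i)_{i\ge0}$ and $(y_j)_{j\ge0}$ be sequences and let $R$ be a relation between their terms. We put $\f^R_N=1-r/N$, where $r$ is the largest integer for which there are
\[0\le i_1<\dots<i_r<N,\qquad 0\le j_1<\dots<j_r<N\]
with $(x_{i_s},y_{j_s})\in R$ for all $s$. For the orbits of $x$ and $y$ under a map $T$ we write $\f^R_N(x,y)$. We use the superscript $\Pa$ when $R$ means lying in the same atom of a partition $\Pa$, and the superscript $\epsilon$ when $R=\{\dist<\epsilon\}$.

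Let $b_N^\G(x)$ be the proportion of $0\le i<N$ with $T^ix\notin\G$. If $\mu$ is an invariant probability, then
\begin{equation}\label{eq:markov}
\mu\{b^\G_N>\epsilon\}\le\mu(\G^c)/\epsilon .
\end{equation}

\begin{lem}\label{lem:comp}
Suppose that, whenever $(x_i,y_j)\in R'$, the sequences starting at $x_i$ and $y_j$ satisfy $\f^R_L\le\epsilon$. Then
\[\f^R_N\le\f^{R'}_N+\epsilon+L/N.\]
If the sequences are orbits and the hypothesis is only known for $x_i,y_j\in\G$, the bound holds after adding $b^\G_N(x)+b^\G_N(y)$.
\end{lem}

\begin{proof}
Take an $R'$-matching with $r$ pairs. Select its first pair $(i,j)$, remove all pairs $(i',j')$ with $i'<i+L$ or $j'<j+L$, and repeat. Each step removes at most $L$ pairs, so at least $r/L$ pairs are selected. The blocks of length $L$ starting at the selected pairs are disjoint and ordered, and all but the last lie in $[0,N)$. Matching inside them gives at least $(r/L-1)(1-\epsilon)L\ge r-L-\epsilon N$ pairs. For the second assertion, first discard the pairs with a term outside $\G$.
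\end{proof}

\subsection{Loose-Bernoullicity}

An ergodic transformation is LB if and only if, for every finite partition $\Pa$, every $\epsilon>0$ and all large $N$, some set $\{y:\f^\Pa_N(x,y)<\epsilon\}$ has measure greater than $1-\epsilon$; see \cite{KS,ORW}. This condition forces zero entropy, because such a set meets at most $e^{o(1)N}$ cylinders of length $N$, where $o(1)\to0$ with $\epsilon$. An ergodic time $t$ map of a flow is LB if and only if the flow is standard \cite{ORW}, so our use of time one is only a normalization.

The following is a variant of the criteria in \cite{KS,R81}. The last step of its proof is the argument of Janvresse and de la Rue \cite{JR}.

\begin{prop}\label{prop:LB}
Let $T$ be a homeomorphism of a compact metric space with a nonatomic ergodic probability $\mu$. If
\[\limsup_{N\to\infty}\,(\mu\times\mu)\{\f_N^\epsilon<20\epsilon\}>0\]
for arbitrarily small $\epsilon>0$, then $T$ is LB.
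\end{prop}

\begin{proof}
The function $\liminf_N\f^\epsilon_N$ is invariant under $T\times\mathrm{id}$ and $\mathrm{id}\times T$, so it is almost everywhere constant. By Fatou's lemma the constant is at most $20\epsilon$. Given $\Pa$ and $\kappa>0$, choose compact subsets of the atoms with total measure greater than $1-\kappa$, and take $\epsilon<\kappa$ smaller than their mutual distances. The ergodic theorem gives $\liminf_N\f_N^\Pa\le22\kappa$ almost everywhere. Hence this lower limit vanishes almost everywhere.

Given $\epsilon>0$, choose $L$ so that the set $A$ of pairs with $\f^\Pa_l<\epsilon$ for some $l\le L$ has measure greater than $1-\epsilon^2$. By (\ref{eq:markov}), outside a set of measure less than $\epsilon$ we have $(T^ix,T^iy)\in A$ for all but $\epsilon N$ of the times $i<N$. Moving from left to right, match a block when the current pair is in $A$ and skip one letter otherwise. This gives $\f_N^\Pa(x,y)\le2\epsilon+L/N$. Fubini's theorem concludes the proof.
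\end{proof}

\subsection{Twist systems}

A \emph{system} on a closed manifold $M$ is a pair $\X=(X,\mu)$, where $X$ is a Lipschitz vector field and $\mu$ is an absolutely continuous invariant probability. We denote its flow by $\phi^t$ and put $T=\phi^1$ and
\[\Cor_t(F,G)=\mu\big((F\circ\phi^t)\,G\big)-\mu(F)\mu(G).\]
We use the distance $\|X-X'\|_{C^0}+\|\mu-\mu'\|_{TV}$. By Gronwall's lemma, $\phi^t$ and the correlations of continuous functions depend continuously on $\X$, uniformly for bounded $t$.

We say that $\X$ has \emph{property $P(k,\epsilon,c,N)$} if
\[(\mu^k\times\mu^k)\{\f_N^\epsilon<20\epsilon\}>c\qquad\text{for }T^{\times k}.\]
A strict upper bound on $\f^\epsilon_N(z,z')$ is an open condition on $(z,z',\X)$. By inner regularity, property $P(k,\epsilon,c,N)$ is therefore open.

We call $\X$ a \emph{twist system} if an invariant open set $U$ of full measure has coordinates $(\theta,y)\in\T\times Y$ in which
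\[X=\frac{\lambda}{\rho}\,\partial_\theta,\qquad\mu=\rho\,d\theta\,dy,\]
with $\lambda>0$ constant and $\rho$ positive and $C^2$. We consider only two settings.
\begin{itemize}
\item $d=\dim M\ge3$ and $y=(u,w)\in Y=\T\times W$, where $W$ is $\T^{d-2}$ or $(0,1)^{d-2}$.
\item $M=\T^2$ with linear coordinates $(\theta,u)$, and $\rho$ is $C^2$ except at the origin, where it tends to infinity. Here $Y=\T\setminus\{0\}$ and there is no variable $w$.
\end{itemize}
Multiplying $\lambda$ and $\rho$ by the same constant does not change $X$. We use this tacitly to restore $\int\rho=1$ after a perturbation.

Let $\pi:U\to Y$ be the projection, and put
\[\tau(y)=\int_\T\rho(\theta,y)\,d\theta,\qquad\bar\tau(w)=\int_\T\tau(u,w)\,du,\qquad\Theta(u,w)=\frac1{\bar\tau(w)}\int_0^u\tau(r,w)\,dr .\]
All orbits in $U$ are closed, with \emph{frequency} $\omega=\lambda/\tau$. A \emph{phase} is a measurable map $\vartheta:U\to\T$ with $\vartheta\circ\phi^t=\vartheta+t\omega$. We write $\bar F$ for the time average of $F$ over the closed orbits, and $\at(\X)$ for the total mass of the atoms of the distribution of $\omega$.

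The \emph{drift} $\X_\beta$ has the same measure as $\X$ and the field $\lambda(\partial_\theta+\beta\partial_u)/\rho$. For a positive integer $Q$, the drift $\X_{1/Q}$ is a twist system in the coordinates $(\theta_+,u_+,w)=(u,Qu-\theta,w)$, with
\[\lambda_+=\lambda/Q,\qquad\tau_+(u_+,w)=\int_0^1\rho(Qr-u_+,r,w)\,dr,\qquad\bar\tau_+=\bar\tau .\]

\begin{lem}\label{lem:av}
As $Q\to\infty$, we have $\tau_+\to\bar\tau$ in $L^1$, and the phase of $\X_{1/Q}$ that vanishes on $\{u=0\}$ converges in measure to $\Theta(u,w)$.
\end{lem}

\begin{proof}
It suffices to show that, for each $u\in[0,1]$,
\[\int_0^u\rho(Qr-u_+,r,w)\,dr\longrightarrow\int_0^u\tau(r,w)\,dr\qquad\text{in }L^1(du_+\,dw).\]
This is clear for uniformly continuous $\rho$, and both sides are $L^1$ contractions of $\rho$.
\end{proof}

\section{Loose-Bernoullicity criteria}\label{sec:crit}

\subsection{Main Proposition}

Fix a twist system $\X$, with projection $\pi$ onto $Y$. A \emph{curve} is a continuous map $\gamma:\T\to\overline Y$. We say that another twist system $\X_+$ \emph{$\delta$-follows} $\gamma$ if it has a phase $\vartheta$ such that
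\[\mu_+\{\dist(\pi,\gamma\circ\vartheta)\ge\delta\}<\delta .\]
Thus the phase on the new closed orbits nearly determines the old closed orbit on which a point lies. We apply $\pi$, $\vartheta$ and $\omega$ coordinatewise on $M^k$.

\begin{prop}\label{prop:main}
Let $k\ge2$, $\epsilon>0$ and $\kappa>k\at(\X)$. There exist $\delta>0$, an integer $L$, a neighbourhood $\U$ of $\X$ and, for every curve $\gamma$, a number $\delta_1>0$ with the following property. If $\X_+\in\U$ $\delta$-follows $\gamma$, then there is $\G\subset M^k$ with $\mu_+^k(\G)>1-\kappa$ such that, for $T_+^{\times k}$,
\[z,z'\in\G,\quad\dist(\vartheta(z),\vartheta(z'))<\delta_1\quad\Longrightarrow\quad\f_L^\epsilon(z,z')<\epsilon .\]
\end{prop}

\begin{proof}
Consider the $y\in Y^k$ for which no $\omega(y_i)$ is an atom of the distribution of $\omega$. They have measure greater than $1-\kappa$. By Fubini's theorem, for almost all of them $1,\omega(y_1),\dots,\omega(y_k)$ are rationally independent. Then $T^{\times k}$ is conjugate on the torus $\pi^{-1}(y)$ to a minimal translation. Any two orbits on this torus stay $\epsilon$-close forever after one of them is shifted by a bounded time. So $\f^\epsilon_L<\epsilon$ on $\pi^{-1}(y)\times\pi^{-1}(y)$ for all large $L$.

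Choose $L$ and a compact set $Y_0\subset Y^k$ of such points, all admitting this $L$, with $\mu^k(\pi^{-1}Y_0)>1-\kappa$. By compactness there are $\delta$ and $\U$ such that $\f_L^\epsilon(z,z')<\epsilon$ for every system in $\U$, provided that $\pi z,\pi z'\in Y_0$ and $\dist(\pi z,\pi z')<3\delta$.

Let $\G$ be the set of $z\in\pi^{-1}Y_0$ with $\dist(\pi z_i,\gamma(\vartheta z_i))<\delta$ for all $i$. If $\delta$ and $\U$ are small enough, then $\mu_+^k(\G)>1-\kappa$. Finally, choose $\delta_1$ so that $\gamma$ maps $\delta_1$-close points to $\delta$-close points.
\end{proof}

Following a curve also forces the new closed orbits to be equidistributed.

\begin{lem}\label{lem:equi}
Let $F\in C(M)$ and $\kappa>0$. There exist $\delta>0$ and a neighbourhood $\U$ of $\X$ such that $\|\bar F^+-\mu_+(F)\|_{L^1(\mu_+)}<\kappa$ whenever $\X_+\in\U$ $\delta$-follows some curve. Here $\bar F^+$ is the average over the orbits of $\X_+$.
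\end{lem}

\begin{proof}
Choose $g\in C(\overline Y)$ and $t>0$ such that $t^{-1}\int_0^tF\circ\phi^s\,ds$ is within $\kappa/4$ of $g\circ\pi$ in $L^1(\mu)$. For small $\delta$ and $\U$, the function $t^{-1}\int_0^tF\circ\phi_+^s\,ds$ is within $\kappa/2$ of $g\circ\gamma\circ\vartheta$ in $L^1(\mu_+)$. Averaging over the orbits of $\X_+$ shows that $\bar F^+$ is within $\kappa/2$ of the constant $\int_\T g\circ\gamma$.
\end{proof}

\subsection{LB criterion for cartesian powers}

It remains to match phases, which move by translations. For $x$ in $\R^k$ or $\T^k$ put $\Delta x=(x_2-x_1,\dots,x_k-x_1)$.

\begin{lem}\label{lem:trans}
Let $\Xi\subset\R^{k-1}$ be a compact set of vectors with rationally independent coordinates, and let $\epsilon,\delta_1\in(0,1)$. There exist $\Lambda\ge1$ and $\delta_2>0$ with the following property. Let $0<b,\eta<\delta_2$ and $\xi\in\Xi$. Suppose that $\omega\in\R^k$ satisfies
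\[|\omega_1-b|\le\delta_2b,\qquad|\Delta\omega-ab\eta\xi|\le\delta_2b\eta\]
for some $a\in[1,1+\epsilon]$, and that $\omega'$ satisfies the same with some $a'\in[1,1+\epsilon]$. Then any two sequences $(\vartheta+i\omega)_i$ and $(\vartheta'+j\omega')_j$ in $\T^k$ satisfy $\f_N^{\delta_1}\le4\epsilon$ for $N=\lceil\Lambda/(b\eta)\rceil$.
\end{lem}

\begin{proof}
Let $R'$ be the relation $\dist(\Delta x,\Delta x')<\delta_1/2$, and put $L=\lceil2/(\epsilon b)\rceil$. If two terms are $R'$-related, a shift by at most $2/b\le\epsilon L$ brings their first coordinates within $2b$ of each other. During $2L$ steps, the difference of the first coordinates and the values of $\Delta$ change by $O(\delta_2/\epsilon)$. For small $\delta_2$, the sequences starting at these terms therefore satisfy $\f^{\delta_1}_L\le\epsilon$.

By compactness there is $\Lambda_0\ge1$ such that $\{r\xi:0\le r\le\Lambda_0\}$ is $\delta_1/4$-dense in $\T^{k-1}$ for every $\xi\in\Xi$. Put $\Lambda=\Lambda_0/\epsilon$ and assume, by symmetry, that $a\ge a'$. Choose a real $j_0\in[0,\epsilon N]$ such that $\Delta\vartheta'+j_0a'b\eta\xi$ is within $\delta_1/4$ of $\Delta\vartheta$.

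Match $i$ with $j(i)=\lfloor j_0+ia/a'\rfloor$. This map is strictly increasing, and $j(i)<N$ for at least $(1-2\epsilon)N$ values of $i$. At matched indices the values of $\Delta$ differ by at most $\delta_1/4+O(\delta_2\Lambda)$. For small $\delta_2$ we obtain $\f_N^{R'}\le2\epsilon$ and $L/N\le\epsilon$. Now apply Lemma \ref{lem:comp}.
\end{proof}

For each $k\ge2$ fix rationally independent numbers $s_1>\dots>s_k>0$, and put $c_k=(8k)^{-k}$.

\begin{thm}\label{thm:crit}
Let $k\ge2$ and $0<\epsilon<1$, and let $\X$ be a twist system with $\at(\X)<\epsilon c_k/(2k)$. There exist $\delta>0$, a neighbourhood $\U$ of $\X$ and, for every curve $\gamma$, a number $\delta_2>0$ with the following property. Suppose that $\X_+\in\U$ $\delta$-follows $\gamma$, and that for some $0<b,\eta<\delta_2$ its frequency $\omega$ satisfies
\begin{equation}\label{eq:plateau}
\mu_+\big\{|b/\omega-1-\eta s_i|\le\delta_2\eta\big\}\ge\frac1{8k},\qquad i=1,\dots,k.
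\end{equation}
Then $\X_+$ has property $P(k,\epsilon,c_k^2/5,N)$ for some $N\ge1/b$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:main} with $\kappa=\epsilon c_k/2$. Let $E\subset M^k$ be the product of the $k$ sets in (\ref{eq:plateau}), so that $\mu_+^k(E)\ge c_k$. On $E$ we have $\omega(z_i)=b(1-\eta s_i+O(\delta_2\eta))$. For small $\delta_2$, Lemma \ref{lem:trans} applies to the phases of any two points of $E$, with $\xi=(s_1-s_i)_{i\ge2}$ and $a=a'=1$. We may also assume $L/N\le\epsilon$. By Lemma \ref{lem:comp},
\[\f_N^\epsilon(z,z')\le6\epsilon+b_N^\G(z)+b_N^\G(z')\qquad(z,z'\in E).\]
By (\ref{eq:markov}), the set $E\cap\{b_N^\G\le\epsilon\}$ has measure at least $c_k/2$. Any two of its points satisfy $\f^\epsilon_N\le8\epsilon$.
\end{proof}

\section{Mixing flows with LB cartesian powers}\label{sec:con}

\subsection{Mixing criterion}

We estimate correlations of coboundaries by integrating by parts along the shear, in the spirit of Forni and Ulcigrai \cite{FU}. Suppose that $X=V/\rho$ and $\mu=\rho\,dz$ in some coordinates, with $V$ constant. Let $D$ be another constant field. Write $\phi^tz=z+\sigma V$, where $\sigma=\sigma(t,z)$, and put
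\[A_t(z)=\int_0^\sigma D\rho(z+rV)\,dr,\qquad B_t(z)=\int_0^\sigma D^2\rho(z+rV)\,dr .\]

\begin{lem}\label{lem:parts}
Let $\Phi,G$ be $C^1$ functions, $\Omega$ an open set and $t\ge1$. Suppose that $E=\Omega\cap\supp G\cap\phi^{-t}(\supp\Phi)$ is compact, and that $\rho$ is $C^2$ near the orbit segments of length $t$ issued from $E$. Suppose that $|B_t|\le Ct$ on $E$, and that $\Phi$, $D\Phi$, $X\Phi$, $G$, $DG$ and $D\log\rho$ are bounded by $C$ on $E\cup\phi^tE$. Then
\[\Big|\int_\Omega\big((X\Phi)\circ\phi^t\big)\,G\,d\mu\Big|\le C'\Big(t^{-1/3}+\mu\big(E\cap\{|A_t|<t^{5/6}\}\big)\Big),\]
where $C'$ depends only on $C$.
\end{lem}

\begin{proof}
Differentiating $\int_0^\sigma\rho(z+rV)\,dr=t$ gives $D\sigma=-A_t/(\rho\circ\phi^t)$. Hence
\[D(\Phi\circ\phi^t)=(D\Phi)\circ\phi^t-A_t\,(X\Phi)\circ\phi^t,\qquad DA_t=B_t-A_t\,(D\log\rho)\circ\phi^t .\]
Put $\psi=A_t/(A_t^2+t^{4/3})$. On $E$ we have $|\psi|\le t^{-2/3}$ and
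\[|D\psi|\le\frac{|DA_t|}{A_t^2+t^{4/3}}=O(t^{-1/3}).\]
Multiply the first identity by $\psi G\rho$ and integrate by parts. This gives
\[\int_\Omega A_t\psi\,\big((X\Phi)\circ\phi^t\big)\,G\,d\mu=O(t^{-1/3}).\]
Finally, $1-A_t\psi$ lies in $[0,1]$, and it is at most $t^{-1/3}$ where $|A_t|\ge t^{5/6}$.
\end{proof}

Let $d\ge3$. Let $W'=W$ if $W$ is a torus, and let $W'\subset W$ be a compact box otherwise. A twist system is \emph{regular on $W'$} if $\rho$ is real-analytic near $\T^2\times W'$ and $\partial_{w_1}\bar\tau\not\equiv0$ on $W'$. This property passes from $\X$ to $\X_{1/Q}$.

\begin{prop}\label{prop:mix}
Let $\X$ be regular on $W'$, and let $F,G$ be smooth functions bounded by $1$. Consider systems with fields $\lambda_j(\partial_\theta+\beta_j\partial_u)/\rho_j$ and densities $\rho_j$. Suppose that $\lambda_j\to\lambda$, $0\le\beta_j\to0$, and $\rho_j\to\rho$ in $L^1$ and in $C^2_{\rm loc}$. If $t_j\to\infty$, their correlations satisfy
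\[\limsup_j|\Cor^{(j)}_{t_j}(F,G)|\le\|\bar F-\mu(F)\|_{L^1(\mu)}+2\mu(w\notin W').\]
\end{prop}

\begin{proof}
Rescaling time, assume $\lambda_j=\lambda=1$. Let $\chi(w)$ be a cutoff equal to $1$ on $W'$ and supported in a slightly larger box on which $\rho$ is analytic; take $\chi=1$ if $W$ is a torus. We have $\chi(F-\bar F)=X\Phi$, where $\Phi=\chi\int_0^\theta(F-\bar F)\rho\,d\theta$ is $C^1$. Thus
\[F-\mu(F)=(\bar F-\mu(F))+(1-\chi)(F-\bar F)+X\Phi .\]
The first two terms account for the stated bound. Since $X_j\Phi\to X\Phi$ uniformly, it remains to show that $\int((X_j\Phi)\circ\phi_j^{t_j})\,G\,d\mu_j\to0$.

Apply Lemma \ref{lem:parts} with $\Omega=U$ and $D=\partial_{w_1}$. The orbits involved stay in $\T^2\times\supp\chi$, so $\sigma\asymp t_j$ and $B_{t_j}=O(t_j)$. We must show that the sets $E_j\cap\{|A_{t_j}|<t_j^{5/6}\}$ have measure tending to zero.

Pass to a subsequence with $\beta_jt_j\to t^*\in[0,\infty]$. Let $z_j$ belong to these sets, with $z_j\to(\theta,u,w)$. Averaging over the fast variable $\theta$ shows that $\beta_j\sigma(t_j,z_j)$ converges to the number $s=s(u,w)\in[0,\infty]$ defined by
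\begin{equation}\label{eq:s}
\int_u^{u+s}\tau(r,w)\,dr=t^* .
\end{equation}
It also shows that $A_{t_j}(z_j)/\sigma(t_j,z_j)$ converges to the mean of $D\tau(\cdot,w)$ over $[u,u+s]$. This mean is understood as $D\tau(u,w)$ if $s=0$, and as $D\bar\tau(w)$ if $s=\infty$. By the choice of $z_j$, it vanishes.

The mean is an analytic function of $(u,w)$, and we claim that it is not identically zero. For $t^*\in\{0,\infty\}$ this follows from $D\bar\tau\not\equiv0$. For $0<t^*<\infty$, its vanishing would give $Ds\equiv0$ by (\ref{eq:s}). The map $u\mapsto u+s(u,w)$ would then be independent of $w_1$. This is impossible, since its translation number is $t^*/\bar\tau(w)$. The sets in question thus accumulate only on a closed null set, which completes the proof.
\end{proof}

\subsection{Construction}

Our goal is to prove the following two theorems.

\begin{thm}\label{thm:smooth}
Let $M$ be a closed connected manifold of dimension at least two, other than $S^2$, $\R P^2$ and the Klein bottle. Let $\nu$ be a smooth positive probability density on $M$. There is a $C^\infty$ mixing flow on $(M,\nu)$ such that all finite and countable cartesian powers of its time one map are LB.
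\end{thm}

\begin{thm}\label{thm:analytic}
Let $d\ge3$. There exist $V\in\R^d$ and a set of real-analytic densities, $C^\infty$-dense among the smooth positive probability densities on $\T^d$, with the following property. For each $\rho$ in this set, the flow of $V/\rho$ is mixing, and all finite and countable cartesian powers of its time one map $T$ are LB. Moreover, $T$ is minimal, uniquely ergodic, and analytically conjugate to a diffeomorphism preserving Lebesgue measure.
\end{thm}

The flows will be limits of twist systems in one of three classes. In each class we specify what a \emph{small perturbation} means.

\medskip\noindent\textbf{Class A.} Here $M=\T^d$ with $d\ge3$, the coordinates are linear, and $\rho$ is a trigonometric polynomial. Perturbations are small in the constant field $\rho X$, and small in $\rho$ on a prescribed complex strip.

\medskip\noindent\textbf{Class B.} Here $d\ge3$, $W=(0,1)^{d-2}$, and $\mu$ has a smooth positive density on $M$. The fields $\partial_\theta/\rho$ and $\partial_u/\rho$ extend by zero to smooth fields on $M$. Perturbations are $C^\infty$-small on $M$, both in the field and in the density. This class is nonempty on every $M$, by Lemma \ref{lem:chart}. It is stable under $\X\mapsto\X_{1/Q}$, under compactly supported changes of $\rho$, and under compactly supported volume preserving changes of the coordinate $y$.

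\medskip\noindent\textbf{Class C.} Here $M=\T^2$. A \emph{bump} is a smooth radial function $\zeta\ge0$ supported in $\{|z|\le1/2\}$. Fix a bump $\zeta_0$ that is positive on $\{|z|\le1/4\}$, and a summable sequence $p_l\ge l^{-2}$. Put
\[\rho_0(z)=1+\sum_{l\ge1}p_l\,4^l\zeta_0(2^lz).\]
Up to normalization, $\rho$ is the sum of $\rho_0$ and finitely many terms $mq^2\zeta(qz)$, with $m>0$, $q\ge2$ and $\zeta$ a bump. With $r=|z|$, near the origin we have
\begin{equation}\label{eq:symbol}
r^2\rho\ge c\,|\log r|^{-2},\qquad(r\partial_r)^j(r^2\rho)\ \text{ is bounded for each }j\ge0 .
\end{equation}
In particular $1/\rho$ is Lipschitz. A small perturbation changes the constant field $\rho X$ slightly and adds one term $mq^2\zeta(qz)$. Here $m$ is as small as we wish once $\zeta$ is fixed, and $q$ is as large as we wish once $m$ is fixed.

\medskip
Fix smooth functions $F_1,F_2,\dots$ bounded by $1$ and spanning a dense subspace of $C(M)$. A system in one of the classes is \emph{$n$-admissible} if the following two conditions hold.
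\begin{enumerate}
\item[(i)] $\|\bar F_i-\mu(F_i)\|_{L^1(\mu)}<2^{-n}$ for $i\le n$.
\item[(ii)] In classes A and B, it is regular on some $W'$ with $\mu(w\notin W')\le2^{-n}$. In class C, there are compact intervals $K^-\subset(0,\frac12)$ and $K^+\subset(\frac12,1)$ with $\tau'<0$ on $K^-$, $\tau'>0$ on $K^+$, and $\mu(u\notin K^-\cup K^+)\le2^{-n}$. For $n=0$ these intervals may be empty.
\end{enumerate}
Condition (ii) implies $\at(\X)\le2^{-n}$.

In class B we can achieve (ii), for any $n$, by the following \emph{regularization}. Choose a large box $W'$ and a compactly supported cutoff $\chi(w)$ equal to $1$ near $W'$. Replace $\rho$ by $\rho+\chi(p-\rho)$. Here $p$ is a polynomial, trigonometric in $(\theta,u)$, which is close to $\rho$ in a high $C^r$ norm over $\supp\chi$ and whose mean over $\T^2$ depends on $w_1$. This perturbation can be made arbitrarily small. It follows that each class contains $0$-admissible systems; in class A take $\rho=1+\frac12\cos2\pi w_1$.

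\begin{lem}\label{lem:step}
Let $\X$ be $n$-admissible, $k\ge2$ and $0<\epsilon<1$. There is $t_n>0$ such that $\X$ has arbitrarily small perturbations $\X_+$ in its class that are $(n+1)$-admissible and satisfy:
\begin{enumerate}
\item $|\Cor_t(F_i,F_j)|<10\cdot2^{-n}$ for all $i,j\le n$ and $t\ge t_n$;
\item if $2^{-n}<\epsilon c_k/(2k)$, property $P(k,\epsilon,c_k^2/5,N)$ for some $N\ge n$.
\end{enumerate}
\end{lem}

It is essential that $t_n$ does not depend on the size of the perturbation.

\subsection{Proof of Theorems \ref{thm:smooth} and \ref{thm:analytic}}

We first deduce the theorems from Lemma \ref{lem:step}.

\begin{proof}[Proof of the theorems]
Take a sequence $(k_n,\epsilon_n)$ in which each pair $(k,1/l)$, with $k,l\ge2$, appears infinitely often. Starting from a $0$-admissible system, apply the lemma repeatedly to obtain systems $\X_n$ and times $t_n$. We may assume that $t_n$ increases to infinity.

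The system $\X_n$ satisfies conclusions 1 and 2 with index $n-1$, and it determines $t_n$. Conclusion 2 is an open condition, and so is conclusion 1 restricted to $[t_{n-1},t_n]$. We keep all later systems in a closed ball around $\X_n$ on which both hold. We also take the perturbations so small that the systems converge, with a positive limit density, in the following sense.
\begin{itemize}
\item In class A, the densities converge on every complex strip and the constant fields converge.
\item In class B, the fields and the densities converge in $C^\infty(M)$.
\item In class C, the constant fields converge and the added terms have summable masses. Their sum still satisfies (\ref{eq:symbol}), which can be arranged because $\sup|(r\partial_r)^j(r^2q^2\zeta(qz))|$ does not depend on $q$.
\end{itemize}

The limit system is mixing, so all its powers are ergodic. For every $k,l\ge2$ it has property $P(k,1/l,c_k^2/5,N)$ for arbitrarily large $N$. By Proposition \ref{prop:LB}, $T^{\times k}$ is LB for all $k\ge2$. Since factors and inverse limits of LB systems are LB \cite{ORW}, so are $T$ and its countable power.

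For $d\ge3$, class B gives a smooth flow on $M$ with a smooth positive invariant density. For $d=2$ we use class C with the sequence $(p_l)$ of Lemma \ref{lem:surf}, and that lemma gives such a flow on $M$. By Moser's theorem \cite{Mo}, a diffeomorphism carries the invariant density to $\nu$. This proves Theorem \ref{thm:smooth}.

Class A gives a mixing field $V/\rho$ with $\rho$ analytic. The linear flow of $V$ is then ergodic, hence uniquely ergodic, and so is its time change. If $\mu'$ is $T$-invariant, then $\int_0^1\phi^t_*\mu'\,dt=\mu$, and the ergodicity of $T$ forces $\mu'=\mu$. Thus $T$ is uniquely ergodic, and it is minimal because $\mu$ has full support. Integrating $\rho$ in one variable at a time gives an analytic triangular diffeomorphism carrying $\mu$ to Lebesgue measure.

Finally, let $p$ be a trigonometric polynomial of mean zero with $\rho+p>0$. Write $p=V\cdot\nabla g$ with $g$ a trigonometric polynomial. The analytic diffeomorphism $z\mapsto\phi^{g(z)}z$ conjugates the flow of $V/(\rho+p)$ to that of $V/\rho$. The densities $\rho+p$ form the required dense set.
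\end{proof}

We now prove Lemma \ref{lem:step}. Choose $\delta$ and $\U$ that work in Lemma \ref{lem:equi} for $F_1,\dots,F_{n+1}$ and $\kappa=2^{-n-1}$. If the inequality in conclusion 2 holds, choose them to work in Theorem \ref{thm:crit} as well; otherwise $\delta_2$ below is any small number. In each class we exhibit a curve $\gamma$ and, for the corresponding $\delta_2$, a system $\X_+\in\U$ that $\delta$-follows $\gamma$ and satisfies (\ref{eq:plateau}) with $b$ arbitrarily small. This gives conclusion 2 and condition (i) for $n+1$.

\begin{proof}[Proof of Lemma \ref{lem:step} in classes A and B]
We rely on the following statement, whose proof is given below.

\medskip\noindent\textbf{Claim.} There is a curve $\gamma$ such that, for every $\delta_2>0$, there exist $0<\eta<\delta_2$, new coordinates $(u,w)$ on $Y$, and an arbitrarily small perturbation $\rho'$ of $\rho$ with the following properties. In the new coordinates, the system $\X'$ with field $\lambda\partial_\theta/\rho'$ belongs to the class and satisfies (ii) for $n+1$. Moreover:
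\begin{enumerate}
\item[(a)] for some measurable function $\vartheta_0(w)$, the distance from $\pi$ to $\gamma(\Theta'(u,w)+\vartheta_0(w))$ is less than $\delta/2$ outside a set of $\mu'$-measure less than $\delta/2$;
\item[(b)] $\mu'\{|\bar\tau'(w)-1-\eta s_i|<\delta_2\eta/2\}>1/(8k)$ for $i=1,\dots,k$.
\end{enumerate}

Let $\X_+=\X'_{1/Q}$, the drift being taken in the new coordinates. It satisfies (ii) for $n+1$. By Lemma \ref{lem:av}, for large $Q$ it $\delta$-follows $\gamma$ and satisfies (\ref{eq:plateau}) with $b=\lambda/Q$. It is an arbitrarily small perturbation of $\X$.

For conclusion 1, apply Proposition \ref{prop:mix} to $\X$ in the old coordinates, with $\beta_j=0$. We obtain $t_n$, depending only on $\X$, such that
\begin{equation}\label{eq:cor}
|\Cor_t(F_i,F_j)|<4\cdot2^{-n}\qquad(i,j\le n)
\end{equation}
holds for $\X'$ and all $t\ge t_n$, provided that $\rho'$ is close enough to $\rho$. We may also assume that $\X'$ satisfies (i) for $n$.

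Now fix $\X'$ and apply the same proposition to it in the new coordinates. We obtain $t'$ such that (\ref{eq:cor}) holds for $\X'_{1/Q}$ whenever $t\ge t'$ and $Q$ is large. On $[t_n,t']$, inequality (\ref{eq:cor}) holds for large $Q$ by continuity.
\end{proof}

\begin{proof}[Proof of the Claim in class A]
Fix a unit vector $e\in\R^{d-1}$ with rationally independent coordinates. Consider primitive vectors $v\in\Z^{d-1}$ with $v/|v|$ close to $e$. No nonzero frequency of the trigonometric polynomial $\tau$ is orthogonal to $v$. Hence $\tau-1=v\cdot\nabla g_v$ for a trigonometric polynomial $g_v$ of mean zero.

The map $H_v(y)=y+g_v(y)v$ is a diffeomorphism of $Y$ carrying the field $v/\tau$ to $v$. As $v/|v|\to e$ it converges in $C^1$ to a diffeomorphism, so the maps $H_v^{-1}$ are uniformly Lipschitz. At the same time the circles $\R v$ become arbitrarily dense in $Y$.

Complete $v$ to a basis of $\Z^{d-1}$, obtaining coordinates $(u,w)$ with $\partial_u=v$. In these coordinates
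\[\bar\tau\equiv1,\qquad H_v(u,w)=H_v(0,w)+\Theta(u,w)v .\]
Choose $\vartheta_0(w)$ measurably so that $\vartheta_0(w)v$ is a point of $\R v$ nearest to $H_v(0,w)$, and put $\gamma(\vartheta)=H_v^{-1}(\vartheta v)$. For a suitable $v$, which we now fix, every point $(u,w)$ is within $\delta/4$ of $\gamma(\Theta(u,w)+\vartheta_0(w))$.

Given $\delta_2$, take a nonconstant trigonometric polynomial $S$ of mean zero such that, for each $i$, $|S-s_i|<\delta_2/2$ on an interval of length $1/(2k)$. Let $\rho'=\rho+\eta S(w_1)$. Then $\bar\tau'=1+\eta S(w_1)$, and $\Theta'\to\Theta$ uniformly as $\eta\to0$. Every sufficiently small $\eta$ works.
\end{proof}

\begin{proof}[Proof of the Claim in class B]
Let $\gamma_0:\T\to\overline Y$ be a continuous map carrying Lebesgue measure to Lebesgue measure, for instance a Hilbert curve run forwards and backwards. The map $\Theta_0(u)=\int_0^u\tau\circ\gamma_0$ is a circle homeomorphism. Put $\gamma=\gamma_0\circ\Theta_0^{-1}$.

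Since $\tau$ is not constant, there is a bounded function $\psi$ on $\T$ with $\int\psi=0$ and $\int\psi\cdot(\tau\circ\gamma_0)=1$. Let $S$ be a step function of $w_1$ with mean zero, equal to $s_i$ on an interval of length $1/(2k)$ for each $i$. For small $\eta$, let $\chi_w$ be the inverse of the circle homeomorphism $u\mapsto\int_0^u(1+\eta S(w_1)\psi)$, and define
\[\Gamma(u,w)=\gamma_0(\chi_w(u)).\]
Since $S$ has mean zero, $\Gamma$ preserves Lebesgue measure on $Y$. Moreover,
\[\int_\T\tau(\Gamma(u,w))\,du=1+\eta S(w_1).\]
Let $\Theta_\Gamma$ be defined as $\Theta$, with $\tau\circ\Gamma$ in place of $\tau$. As $\eta\to0$, we have $\Gamma(u,w)\to\gamma_0(u)$ and $\Theta_\Gamma(u,w)\to\Theta_0(u)$ uniformly. Fix a small $\eta<\delta_2$ such that $\dist(\Gamma,\gamma\circ\Theta_\Gamma)<\delta/4$ everywhere.

Every Lebesgue measure preserving map of an open cube of dimension at least two, invertible or not, is a limit in measure of compactly supported smooth volume preserving diffeomorphisms. (One approximates the map by a permutation of small cubes and realizes this permutation outside a set of small measure; see \cite{BG} and \cite{AK}.) Cut $Y$ along $\{u=0\}$, and let $h$ be such a diffeomorphism, close to $\Gamma$ in measure. Define the new coordinates by $y=h(u,w)$.

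As $h\to\Gamma$, we have $\tau\circ h\to\tau\circ\Gamma$ in $L^1$. The functions $\tau\circ h$ all have the same distribution, so sets of small Lebesgue measure have uniformly small $\mu$-measure. Hence (a), with $\vartheta_0=0$, and (b) hold for $\rho$ itself once $h$ is close enough to $\Gamma$. Fix such an $h$. A sufficiently small regularization in the new coordinates preserves (a) and (b) and gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step} in class C]
Rescale time so that $\lambda=1$, and take $\gamma=\Theta^{-1}$. Given $\delta_2$, choose a smooth even function $g$ supported in $[-\frac12,\frac12]$, with $g'<0$ on $(0,\frac12)$, such that for each $i$ we have $|g-s_i|<\delta_2/2$ on a subinterval of $(0,\frac12)$ of length $1/(4k)$. Write $g(x)=\tilde g(x^2)$ with $\tilde g$ smooth, and put
\[\zeta(z)=-\frac2\pi\int_0^\infty\tilde g'(|z|^2+r^2)\,dr,\qquad S(x)=\sum_{j\in\Z}g(x+j).\]
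Then $\zeta$ is a bump. Integration in polar coordinates shows that its integral over a line at distance $x$ from the origin is $g(x)$.

Let $q$ be the Euclidean length of the primitive vector $Q\partial_\theta+\partial_u$. Define $\X_+$ by
\[\rho_+=\rho+mq^2\zeta(qz),\qquad X_+=(\partial_\theta+Q^{-1}\partial_u)/\rho_+ .\]
We postpone the normalization of $\rho_+$. The closed orbit labelled by $u_+$ has length $q$, and its lifts pass at signed distances $(u_++j)/q$, $j\in\Z$, from the origin. The new term therefore contributes exactly $mS(u_+)$ to $\tau_+$. We claim that
\begin{equation}\label{eq:tau}
\tau_+\longrightarrow1+mS\quad\text{in }C^2_{\rm loc}(0,1)\text{ as }Q\to\infty .
\end{equation}
Indeed, an old term $4^l\zeta_0(2^lz)$ contributes $x\sum_jg_0(x(u_++j))$, where $x=2^l/q$ and $g_0$ is the line integral of $\zeta_0$. On $[\kappa,1-\kappa]$ this function vanishes when $x>1/\kappa$, is bounded in $C^2$ when $x\le1/\kappa$, and tends to $\int\zeta_0$ in $C^2$ as $x\to0$. The finitely many other bumps behave in the same way. Since $\sum p_l<\infty$, (\ref{eq:tau}) follows by dominated convergence.

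Take $m$ small and then $Q$ large. We have $\X_+\in\U$, because $\|\rho_+-\rho\|_{L^1}=O(m)$ and $1/\rho_+\to1/\rho$ uniformly. The same $L^1$ bound and Lemma \ref{lem:av} show that $\X_+$ $\delta$-follows $\gamma$. Formula (\ref{eq:tau}) gives (\ref{eq:plateau}) with $\eta=m$ and $b=1/Q$. It also gives (ii) for $n+1$, with intervals $K_+^\pm$ that are fixed in advance and nearly fill $(0,\frac12)$ and $(\frac12,1)$.

It remains to prove conclusion 1. Let $F,G\in\{F_1,\dots,F_n\}$. Let $\chi(u)$ be a cutoff equal to $1$ on $K^-\cup K^+$, supported in two slightly larger intervals on which $\tau'$ keeps its signs. As in Proposition \ref{prop:mix}, write $\chi(F-\bar F)=X\Phi$. Up to an error of at most $5\cdot2^{-n}+O(m)+o(1)$ as $Q\to\infty$, uniformly in $t$, the correlation $\Cor_t(F,G)$ of $\X_+$ equals
\[\int\big((X_+\Phi)\circ\phi_+^t\big)\,\chi G\,d\mu_+ .\]
Among the points $z$ with $u(z)\ne0$ and $u(\phi_+^tz)\neq0$, let $J(z)$ be the number of times the orbit segment from $z$ to $\phi^t_+z$ crosses $\{u=0\}$. Split the integral over the open sets $\Omega_0=\{J=0\}$ and $\Omega_1=\{J\ge1\}$. In each of them, the set $E$ of Lemma \ref{lem:parts} is compact.

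\emph{The set $\Omega_0$.} The relevant orbit segments stay in a fixed compact subset of $\{u\ne0\}$, on which $\rho_+=\rho$ for large $Q$. Use Lemma \ref{lem:parts} with $D=\partial_u$, and argue along sequences $t_j,Q_j\to\infty$ as in Proposition \ref{prop:mix}. If the sets $E$ are nonempty, then $t^*$ is finite. The points with $|A_t|<t^{5/6}$ can accumulate only at those $u$ for which $u,u+s\in\supp\chi$ and the mean of $\tau'$ over $[u,u+s]$ vanishes, with $s$ given by (\ref{eq:s}).

For $t^*=0$ there is no such $u$. For $t^*>0$ we need $\tau(u)=\tau(u+s)$, so $u$ lies on the decreasing branch of $\tau$ and $u+s$ on the increasing one. Since $u+s(u)$ increases with $u$, there is at most one such $u$. Hence there is $t_n$, independent of $m$ and $\zeta$, such that the integral over $\Omega_0$ has modulus less than $2^{-n}$ for all $t\ge t_n$ and all large $Q$.

\emph{The set $\Omega_1$.} Fix $m$. Multiply $\chi G$ by a cutoff $\chi_+(u_+)$ that equals $1$ on $K_+^-\cup K_+^+$ and has compact support in $\{S'\ne0\}\cap(0,1)$. This costs at most $2^{-n}+o(1)$. Use Lemma \ref{lem:parts} with $D=Q^{-1}\partial_u$, so that $Du_+=1$.

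A relevant orbit segment consists of $J$ full closed orbits, plus or minus a segment in the fixed compact set above. With constants independent of $Q$ and $t$, we therefore have on $E$
\[t\asymp JQ,\qquad A_t=JQ\,\tau_+'(u_+)+O(1),\qquad B_t=JQ\,\tau_+''(u_+)+O(1).\]
By (\ref{eq:tau}), $|A_t|\ge ct>t^{5/6}$ and $B_t=O(t)$ for large $Q$. The integral is thus $O(Q^{-1/3})$, uniformly in $t$. Adding the errors proves conclusion 1.
\end{proof}

\subsection{Kochergin flows}

Fix $0<\alpha<1$ and a positive $C^2$ probability density $\rho$ on $\T^2\setminus\{0\}$ such that, for some $C>0$,
\begin{equation}\label{eq:koch}
\nabla^j\big(\rho-C|z|^{-1-\alpha}\big)=o\big(|z|^{-1-\alpha-j}\big)\quad\text{as }z\to0,\qquad j=0,1,2 .
\end{equation}
Suppose that $V\in\R^2$ has irrational slope. Integration along lines shows that the flow of $V/\rho$ is a special flow over an irrational rotation, under a positive roof function $f\in C^2(\T\setminus\{0\})$ with $f''(x)\sim C'|x|^{-2-\alpha}$ on both sides of $0$. Every such special flow is mixing, by Kochergin's theorem \cite{Ko}; see also \cite{KR}.

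\begin{thm}\label{thm:koch}
For every $\rho$ satisfying (\ref{eq:koch}) there is a dense $G_\delta$ set of $V\in\R^2$ for which the flow of $V/\rho$ is mixing and $T^{\times3}$, hence also $T^{\times2}$, is LB. In particular, $\T^2$ carries real-analytic area preserving mixing flows with LB square and cube.
\end{thm}

Now $\rho$ is fixed and we cannot create plateaus. Instead, a second drift sweeps through a range of slopes $\Delta\omega$, and we match the times at which the slopes agree.

\begin{proof}
Let $v$ be a primitive vector of length $q$, and consider a twist system in the direction $v$, with $u=\det(v,z)$. Write $\rho$ as the periodization of a compactly supported function on $\R^2$ that is singular only at $0$. Let $g(x)$ be the integral of this function over the line parallel to $v$ at signed distance $x$ from $0$. Then
\[\tau(u)=q^{-1}\sum_jg\big((u+j)/q\big).\]
By (\ref{eq:koch}), uniformly in the direction, $g'(x)=O(|x|^{-1-\alpha})$ and $g'(x)\sim-C_1\sgn(x)|x|^{-1-\alpha}$ as $x\to0$, with $C_1>0$. Put $\eta=q^{\alpha-1}$. As $q\to\infty$, dominated convergence gives, locally uniformly on $(0,1)$,
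\begin{equation}\label{eq:profile}
\tau'=\eta\,(S'+o(1)),\qquad S'(u)=-C_1\sum_j\sgn(u+j)|u+j|^{-1-\alpha}.
\end{equation}
Normalize $S(\frac12)=0$. Then $S''>0$ and $S(1-u)=S(u)$. Long closed lines equidistribute in $\T^2$, so $\tau\to1$ in $L^1$, and hence locally uniformly by (\ref{eq:profile}). It follows that $\at(\X)\to0$ and that
\begin{equation}\label{eq:freq}
\omega(u)=b\big(1-\eta\,(S(u)+o(1))\big),\qquad b=\omega(\tfrac12).
\end{equation}

Fix $0<\epsilon<1/10$. For $y\in(0,1)^3$ near $y^*=(\frac14,\frac34,\frac12)$ put
\[a(y)=S(y_1)-S(y_3),\qquad x(y)=\frac{S(y_1)-S(y_2)}{a(y)} .\]
Let $\dot x$ be the derivative of $x$ along $\one=(1,1,1)$. At $y^*$ we have $a>0$ and $\dot x\neq0$. Choose a closed cube $K$ around $y^*$ on which $a$ and $\dot x$ vary by a factor of at most $1+\epsilon$. Choose $r_0>0$ and a smaller cube $K_0$ such that $K_0+[0,r_0]\one$ lies in the interior of $K$ and $x$ oscillates on $K_0$ by less than $\epsilon\ell$, where $\ell=r_0\min_K|\dot x|$. Put $c=|K_0|/2$.

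We show that, for every $n$, the open set of $V$ having property $P(3,\epsilon,c^2/5,N)$ for some $N\ge n$ is dense. The first assertion then follows from Baire's theorem and Proposition \ref{prop:LB}.

Put $\kappa=\epsilon^2c/2$. Arbitrarily near a given vector, choose $V$ of rational slope such that its twist system $\X$ has $3\at(\X)<\kappa$. Apply Proposition \ref{prop:main} with $k=3$ and $\gamma=\Theta^{-1}$. Take a compact set $I\subset x(K)$ of irrational numbers with $|x(K)\setminus I|<\epsilon\ell$. Apply Lemma \ref{lem:trans} to
\[\Xi=\{a_0(x,1):x\in I\},\qquad a_0=\min_Ka.\]

Let $\X_+=\X_{1/Q}$, with projection $\pi_+$. By Lemma \ref{lem:av}, for large $Q$ it lies in $\U$ and $\delta$-follows $\gamma$. Say that $(z,z')\in R$ if $y=\pi_+z$ and $y'=\pi_+z'$ lie in $K$, and $x(y)$ and $x(y')$ are both at distance at most $\delta_2/(4a_0)$ from a common point of $I$. This relation is closed. By (\ref{eq:freq}) for $\X_+$, uniformly on $K$,
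\[\Delta\omega=b\eta\,\big(a(y)\,(x(y),1)+o(1)\big).\]
So for large $Q$, Lemma \ref{lem:trans} applies to the phases of every pair in $R$, with the same $N_1=\lceil\Lambda/(b\eta)\rceil$. As in Theorem \ref{thm:crit}, we obtain a compact set $\G_1$ of measure greater than $1-\kappa/\epsilon$ such that $\f^\epsilon_{N_1}\le8\epsilon$ on $R\cap(\G_1\times\G_1)$. By compactness, the bound $\f^\epsilon_{N_1}<9\epsilon$ holds there for the drift $(\X_+)_\beta$ when $\beta>0$ is small.

Consider this drift, and put $N=\lceil r_0/(\lambda_+\beta)\rceil$. The averaged speed of $u_+$ is $\lambda_+\beta/\tau_+$, and $\tau_+$ is close to $1$. Thus, if $\pi_+z=y\in K_0$, the projection of the $i$-th iterate of $z$ is as close as we wish to $y+(ir_0/N)\one$, for all $i<N$, once $Q$ is large and then $\beta$ is small.

For $y,y'\in K_0$, the sequences $x(y+(ir_0/N)\one)$ and $x(y'+(jr_0/N)\one)$, with $0\le i,j<N$, are monotone in the same direction. Their steps are at most $h=(1+\epsilon)\ell/N$. The intervals they span overlap in length at least $(1-\epsilon)\ell-h$. By averaging over translates, some translate of $h\Z$ has at least $(1-4\epsilon)N$ points in the intersection of this overlap with $I$, for large $N$. For each such point, match the first indices at which the two sequences reach it. Distinct points give distinct indices, and the matched iterates are $R$-related. Hence $\f^R_N\le4\epsilon$.

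Lemma \ref{lem:comp} now gives $\f_N^\epsilon\le16\epsilon$ for any two points of
\[\{\pi_+\in K_0\}\cap\{b_N^{\G_1}\le\epsilon\}.\]
By (\ref{eq:markov}) this set has measure at least $c-\kappa/\epsilon^2=c/2$. This proves the density, and with it the first assertion. The second follows from Lemma \ref{lem:an}.
\end{proof}

\section{Appendix}

We use the fact that a closed connected $d$-manifold has an open subset of full measure diffeomorphic to $\R^d$, for instance the complement of a cut locus.

\begin{lem}\label{lem:chart}
Let $d\ge3$ and let $\nu$ be a smooth positive probability density on $M$. Some open set of full measure has coordinates $(\theta,u,w)\in\T^2\times(0,1)^{d-2}$ with the following property: writing $\nu=\rho\,d\theta\,du\,dw$, the fields $\partial_\theta/\rho$ and $\partial_u/\rho$ extend by zero to smooth fields on $M$.
\end{lem}

\begin{proof}
The complement in $\R^3$ of an axis and a circle around it is diffeomorphic to $\T^2\times\R$. So an open set of full measure in $M$ has coordinates $(\theta,u,x)\in\T^2\times\R^{d-2}$. Write $\nu=\rho^*\,d\theta\,du\,dx$.

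Let $(\chi_j)_{j\ge1}$ be a locally finite smooth partition of unity on $\R$ with compact supports, and put $\psi=\sum\epsilon_j\chi_j$ with $0<\epsilon_j\le1$. The fields
\[\frac{\psi(x_1)\cdots\psi(x_{d-2})}{\rho^*}\,\partial_\theta,\qquad\frac{\psi(x_1)\cdots\psi(x_{d-2})}{\rho^*}\,\partial_u\]
expand as series of compactly supported fields. Only finitely many terms have largest index $j$, and each of them has the factor $\epsilon_j$. If the $\epsilon_j$ decrease fast enough, both series converge in $C^\infty(M)$ and $\psi$ is integrable. Normalize $\int\psi=1$ and set $w_i=\int_{-\infty}^{x_i}\psi$. Then $\rho=\rho^*/\prod_i\psi(x_i)$, as required.
\end{proof}

\begin{lem}\label{lem:surf}
Let $M$ be a closed connected surface other than $S^2$, $\R P^2$ and the Klein bottle. The sequence $(p_l)$ defining $\rho_0$ can be chosen so that the following holds. Let $\rho\ge\rho_0$ be integrable and smooth on $\T^2\setminus\{0\}$, radial near $0$, and satisfy (\ref{eq:symbol}). Then, for every $V$, the flow of $V/\rho$ is isomorphic to a $C^\infty$ flow on $M$ with a smooth positive invariant density.
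\end{lem}

\begin{proof}
The surface $M$ is the connected sum of $\T^2$ and a closed surface. So it has an open subset $U$ of full measure diffeomorphic to $\T^2\setminus\{0\}$. Fix a smooth positive density $\nu$ on $M$. Start from polar coordinates around the puncture. Reparametrize the radius by the enclosed $\nu$-area, and each circle by its conditional measure. We obtain coordinates $(a,\varphi)\in(0,a_0]\times\T$ near the end of $U$ in which $\nu=da\,d\varphi$.

There is a continuous increasing function $\varrho$, with $\varrho(0)=0$ and $\varrho>0$ elsewhere, with the following property: if the components of a smooth field on $U$, and all their derivatives in $(a,\varphi)$, are $O(\varrho(a))$, then the field extends by zero to a smooth field on $M$. Indeed, on $\{a\ge a'\}$ the constants comparing $C^j$ norms in these coordinates with those of $M$ are finite, and so is $1/\dist(\cdot,M\setminus U)$. By a diagonal choice we can make $\varrho$ decay so fast that all derivatives on $M$ are $o(\dist(\cdot,M\setminus U))$.

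Choose a summable sequence $p_l\ge l^{-2}$ whose tails tend to zero so slowly that
\[\int_{|z|<r}\rho_0\ge\varrho^{-1}(\sqrt r)\qquad\text{for small }r.\]
Given $\rho$, let $r=R(a)$ be the inverse of $a(r)=\int_{|z|<r}\rho$. Then $\sqrt r\le\varrho(a)$. Since $\partial_a=(2\pi r^2\rho)^{-1}r\partial_r$, (\ref{eq:symbol}) gives
\[R^{(j)}(a)=O\big(r|\log r|^{4j}\big)=O(\varrho(a))\qquad\text{for every }j\ge0 .\]

Near the end of $U$, the map $(a,\varphi)\mapsto R(a)e^{2\pi i\varphi}$ pulls $\rho\,dz$ back to $\nu$. It differs from the original identification only by reparametrizations of the radius and of the circles, so it extends to a diffeomorphism $U\to\T^2\setminus\{0\}$. The pullback of $\rho\,dz$ is thus a smooth positive density on $M$. Near the end, the pullback of $V/\rho$ is Hamiltonian for $da\wedge d\varphi$, with Hamiltonian $\pm|V|R(a)\sin(2\pi\varphi-\varphi_0)$ for a constant $\varphi_0$. By the estimate on $R^{(j)}$, it extends smoothly by zero.
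\end{proof}

\begin{lem}\label{lem:an}
There is a density $\rho$ satisfying (\ref{eq:koch}) with $\alpha=1/3$ such that, for every $V$, the flow of $V/\rho$ is isomorphic to a real-analytic area preserving flow on $\T^2$.
\end{lem}

\begin{proof}
Let $\xi$ range over $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$, with respective weights $a_\xi=\frac23,\frac23,\frac16,\frac16$. Then $\sum a_\xi\xi\xi^{\top}$ is the identity. Define
\[\Psi(z)=z-\frac1{2\pi}\sum_\xi a_\xi\sin(2\pi\xi\cdot z)\,\xi,\qquad\text{so that}\qquad D\Psi=\sum_\xi a_\xi(1-\cos2\pi\xi\cdot z)\,\xi\xi^{\top}.\]
Outside $\Z^2$ at least two of the four coefficients are positive, so $D\Psi$ is positive definite. Hence $\Psi$ induces a homeomorphism of $\T^2$ that is a diffeomorphism away from $0$. Taylor expansion gives
\[\Psi(z)=\tfrac{2\pi^2}{3}|z|^2z+O(|z|^5).\]
By homogeneity of the leading term, the density $\rho=(\det D\Psi)^{-1}\circ\Psi^{-1}$ of the image of the area satisfies (\ref{eq:koch}) with $\alpha=1/3$. The pullback of $V/\rho$ is $\operatorname{adj}(D\Psi)V$, a real-analytic area preserving field.
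\end{proof}

\end{document}
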